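\documentclass[aps,nobibnotes,amsmath,amssymb,prd]{revtex4}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\lb}[2]{[\,#1\,{}_{\lambda}\,#2\,]}
\begin{document}
\title{\bf Derivation of the Exact Einstein Equation with a Cosmological
Constant from a Four Dimensional Chiral Superstring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A four dimensional chiral superstring free of local anomalies is constructed by
gauging the $O(2)$ symmetry which rotates the two supercurrents of the
ambitwistor string. Its constraint algebra contains an arbitrary real number
$\Lambda$. About flat space the physical Neveu-Schwarz states are the graviton
and an optional set of massless scalars, all of positive norm. There is no
tachyon, dilaton or antisymmetric tensor. The nondegenerate backgrounds of the
free world sheet fields are classified, without a metric being assumed. The
BRST charge is nilpotent if and only if the background obeys the nonlinear
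Einstein equation with cosmological constant $\Lambda$, together with the wave
equation of the scalars. No higher derivative corrections arise.
\end{abstract}
\maketitle

Gravity enters string theory through a massless state of spin two, and one would
like the string to supply the field equation of that state as well. Deo and
Maharana~\cite{deo} proposed a four dimensional string with 44 fermions and
central charge 26. They took a fermion bilinear as the graviton and passed from
its propagator to Einstein's equation by Weinberg's field theoretic
argument~\cite{we}. There the nonlinear terms are included in the source and
are not computed from the string. The sigma model calculation~\cite{cf} does
give nonlinear terms, but with a dilaton and as the beginning of a series in
$\alpha'$.

The strongest result known to us is due to Adamo, Casali and
Skinner~\cite{acs}. They showed that the ambitwistor string~\cite{ms} is
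anomaly free exactly when the ten dimensional equations for a metric, a two form
and a dilaton hold. These equations have no cosmological term. The model
of~\cite{rs} on $AdS_3\times S^3$ accordingly needs a three form flux, and the
bosonic model on $AdS$ alone is anomalous~\cite{ekm}. Twistor strings admit a
cosmological constant, but are expanded about maximally symmetric
space~\cite{sk}. Bonezzi, Meyer and Sachs~\cite{bms} obtained the pure Einstein
condition, with a cosmological constant, from a spinning \emph{particle}, whose
BRST charge is nilpotent on a restricted space of states.

Here we construct a four dimensional string whose BRST charge is nilpotent, as
an operator on all states, precisely on the solutions of Einstein's equation
with any prescribed $\Lambda$, with or without scalar matter. The idea is to
gauge the fermion number current. The part of the anomaly of~\cite{acs} which
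is proportional to this current then becomes a structure constant of the gauge
algebra, and this constant is $2\Lambda$. The same gauging removes the dilaton
and the two form. As in~\cite{deo}, the graviton is a fermion bilinear and
a central charge 26 appears, but no result of that paper is used.

The world sheet fields are the coordinates $X^\mu$, $\mu=0,\dots,3$, their
momenta $P_\mu$, the fermions $\psi^\mu,\bar\psi_\mu$, and $n=n_++n_-$ fermions
$\chi^i$ which are space time scalars. The $\chi^i$ are paired by a constant form
$\zeta^{ij}$ of signature $(n_+,n_-)$. Any $n$ is allowed. The choice $n=0$ gives
pure gravity, and $n=44$ is the number of fermions in~\cite{deo}. In conformal
gauge the action is
\begin{equation}
S=\frac{1}{2\pi}\int d^2z\left[-P_\mu\bar\partial X^\mu
+\bar\psi_\mu\bar\partial\psi^\mu+\tfrac12\zeta_{ij}\chi^i\bar\partial\chi^j\right]
+S_{\rm int},\label{action}
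\end{equation}
where $S_{\rm int}$ stands for an internal conformal theory specified below.
The weights of $X$, $P$ and the fermions are $0$, $1$ and $\frac12$.

We write an operator product $A(z)B(w)\sim\sum_mC_m(w)(z-w)^{-m-1}$ as
$\lb{A}{B}=\sum_m\lambda^mC_m/m!$. These brackets obey~\cite{kac}
$\lb{\partial A}{B}=-\lambda\lb{A}{B}$,
$\lb{A}{\partial B}=(\partial+\lambda)\lb{A}{B}$,
$\lb{B}{A}=\mp[A_{\,-\lambda-\partial}B]$, with the lower sign for two fermions,
and the Jacobi identity. A comma denotes a space time derivative, and $\partial$
the world sheet derivative. Coefficient functions are smooth and real, and
products of free fields are Wick ordered. The basic brackets are
\begin{equation}
\lb{P_\mu}{f(X)}=f_{,\mu},\qquad \lb{\psi^\mu}{\bar\psi_\nu}=\delta^\mu_\nu,
\qquad\lb{\chi^i}{\chi^j}=\zeta^{ij}.
\end{equation}
We denote a general linear combination of the $8+n$ fermions by $\Psi(v)$, with
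$\lb{\Psi(v)}{\Psi(v')}=\langle v,v'\rangle$. For a matrix $Z(X)$ antisymmetric
with respect to this pairing, put $j(Z)=\frac12\Psi(Zv_a)\Psi(v^a)$, where $v_a$
and $v^a$ are dual constant bases. Wick's theorem gives
\begin{equation}
\lb{j(Z)}{\Psi(v)}=\Psi(Zv),\qquad
\lb{j(Z)}{j(Z')}=j([Z,Z'])+\tfrac12\tr(\partial Z\,Z')+\tfrac{\lambda}{2}\tr(ZZ').
\label{jj}
\end{equation}
The free energy momentum tensor and fermion number current are
\begin{equation}
T_f=P_\mu\partial X^\mu+T_\Psi,\qquad T_\Psi=\tfrac12\,\partial\Psi(v_a)\Psi(v^a),
\qquad J_f=\psi^\mu\bar\psi_\mu=j(I),
\end{equation}
where $I$ equals $1,-1,0$ on $\psi,\bar\psi,\chi$. The central charge of $T_f$ is
$12+n/2$ and the level of $J_f$ is $4$.

The free fields admit two kinds of transformation. The first is a change of
coordinates. By Theorems 3.7 and 4.2 of~\cite{msv} (see~\cite{bhs} for the smooth
setting), it lifts to an isomorphism of operator algebras under which $\psi$ and
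$\bar\psi$ transform as tensors. If $\Delta$ is the absolute value of the
Jacobian, then
\begin{equation}
\tilde T_f=T_f-\tfrac12\partial^2\log\Delta,\qquad
\tilde J_f=J_f+\partial\log\Delta,\qquad
\tilde\psi^\mu\tilde P_\mu=\psi^\mu P_\mu-\partial\big(\psi^\mu(\log\Delta)_{,\mu}\big).
\label{coord}
\end{equation}

The second is a rotation of the fermions by a matrix $O(X)$ preserving the
pairing. Such rotations are known in curved $\beta\gamma$ systems~\cite{gms}; we
derive the formulae that we need. Let $\Phi_O$ fix all functions of $X$, and set
\begin{gather}
\Phi_O\Psi(v)=\Psi(Ov),\qquad \Phi_OP_\mu=P_\mu+j(A_\mu)+K_{\mu\nu}\partial X^\nu,
\nonumber\\
A_\mu=-O_{,\mu}O^{-1},\qquad K_{\mu\nu}=-\tfrac14\tr(A_\mu A_\nu)+B_{\mu\nu},
\label{rot}
\end{gather}
with $B$ antisymmetric. The choice of $A_\mu$ makes
$\lb{\Phi_OP_\mu}{\Psi(Ov)}$ vanish for constant $v$. From (\ref{jj}),
\begin{align}
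\lb{\Phi_OP_\mu}{\Phi_OP_\nu}={}&j\big(A_{\nu,\mu}-A_{\mu,\nu}+[A_\mu,A_\nu]\big)
+\lambda\big(K_{\mu\nu}+K_{\nu\mu}+\tfrac12\tr A_\mu A_\nu\big)\nonumber\\
&+\big(K_{\nu\rho,\mu}-K_{\mu\rho,\nu}+K_{\mu\nu,\rho}
+\tfrac12\tr A_{\mu,\rho}A_\nu\big)\partial X^\rho .
\end{align}
The first term is zero because $A$ is flat, and the second by the choice of $K$.
Using flatness again, the third is zero if
\begin{equation}
B_{\nu\rho,\mu}+B_{\rho\mu,\nu}+B_{\mu\nu,\rho}
=\tfrac14\tr\big([A_\mu,A_\nu]A_\rho\big).\label{wz}
\end{equation}
The right side is a closed three form, so $B$ exists on a coordinate ball. Then
$\Phi_O$ preserves all basic brackets. It is invertible since it is triangular on
the generators, and so it is an automorphism.

The finite part of the contraction of two rotated fermions gives
\begin{equation}
\Phi_O\,j(Z)=j(OZO^{-1})+\tfrac12\tr(O^{-1}\partial O\,Z),\qquad
\Phi_OT_\Psi=T_\Psi-j(A_\mu)\partial X^\mu+\tfrac14\tr(O^{-1}\partial^2O).
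\label{rotj}
\end{equation}
Since $\tr(O^{-1}\partial O)=0$, we have
$\tr(O^{-1}\partial^2O)=\tr(A_\mu A_\nu)\partial X^\mu\partial X^\nu$. The extra
terms in $\Phi_OT_\Psi$ therefore cancel those in $\Phi_O(P_\mu\partial X^\mu)$,
and $\Phi_OT_f=T_f$.

A rotation $S(X)$ with $S^2=1$ will be called a reflection. In that case
$A_\mu=SS_{,\mu}$ and $SA_\mu S=-A_\mu$, so the right side of (\ref{wz})
vanishes. Let $\sigma_S$ be $\Phi_S$ with $B=0$. By (\ref{rotj}),
$\sigma_Sj(A_\mu)=-j(A_\mu)-2K_{\mu\nu}\partial X^\nu$, and hence $\sigma_S^2=1$.

Conversely, let $\sigma$ be any automorphism with $\sigma^2=1$ which preserves
weights and fixes the functions. It acts on the fields of weight $\frac12$ by a
reflection $S$. The difference $\sigma P_\mu-\sigma_SP_\mu$ has weight one and has
zero bracket with all functions and fermions. It is thus of the form
$B'_{\mu\nu}\partial X^\nu$. But then
$\sigma^2P_\mu=P_\mu+2B'_{\mu\nu}\partial X^\nu$, so $B'=0$. We conclude that
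\emph{every such involution is $\sigma_S$ for a unique reflection $S$}.

We now specify the constraints. They are currents $T,H,G,\bar G,J$ of weights
$2,2,\frac32,\frac32,1$. Fix a real number $\Lambda$ and put $\kappa=2\Lambda$.
The algebra to be gauged is
\begin{gather}
\lb{J}{J}=k\lambda,\qquad\lb{J}{G}=G,\qquad\lb{J}{\bar G}=-\bar G,\qquad
\lb{G}{G}=\lb{\bar G}{\bar G}=0,\label{a1}\\
\lb{T}{T}=(\partial+2\lambda)T+\tfrac{c}{12}\lambda^3,\qquad
\lb{T}{Y}=(\partial+h_Y\lambda)Y,\label{a2}\\
\lb{G}{\bar G}=H+\kappa(\lambda+\tfrac12\partial)J+\tfrac12\kappa k\lambda^2,
\label{a3}\\
\lb{H}{Y}=\kappa(\partial+h_Y\lambda)Y,\qquad
\lb{T}{H}=(\partial+2\lambda)H+\tfrac14\kappa k\lambda^3,\qquad
\lb{H}{H}=\kappa\lb{T}{H}.\label{a4}
\end{gather}
Here $Y$ is $J$, $G$ or $\bar G$, and $h_Y$ is its weight. For $\kappa=0$ this is
the algebra of~\cite{ms,acs} extended by $J$. For $\kappa\ne0$, the currents
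$H/\kappa,G,\bar G,J$ generate the ${\cal N}=2$ superconformal algebra of central
charge $3k$, and $T-H/\kappa$ generates a Virasoro algebra of central charge
$c-3k$ which commutes with it. This is the constraint algebra of the heterotic
${\cal N}=2$ string~\cite{ov}, here placed in one chirality. A term
$\lb{H}{H}\propto H$ was met in the bosonic model of~\cite{ekm}. The reflection
$G\leftrightarrow\bar G$, $J\to-J$ is a symmetry. We gauge it also, which enlarges
the $U(1)$ generated by $J$ to $O(2)$.

The relations (\ref{a4}) follow from (\ref{a1})--(\ref{a3}). For $\kappa\neq0$
this is the characterisation of the ${\cal N}=2$ algebra due to Getzler and
Figueroa-O'Farrill~\cite{ge}. The following proof covers all $\kappa$. The Jacobi
identity for $G,G,\bar G$ reads
\begin{equation}
\lb{G}{H}+[\,G\,{}_{\lambda'}H\,]=\kappa\big(\partial+\tfrac32(\lambda+\lambda')\big)G .
\end{equation}
Putting $\lambda'=\lambda$ and reversing the bracket gives
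$\lb{H}{G}=\kappa(\partial+\frac32\lambda)G$. The same argument applies to
$\bar G$. The identity for $J,G,\bar G$ gives $\lb{J}{H}=\kappa\lambda J$, that is,
$\lb{H}{J}=\kappa(\partial+\lambda)J$. Finally let $W=T$ and $s=1$, or $W=H$ and
$s=\kappa$. The identity for $W,G,\bar G$, with the second variable set to zero, is
\begin{equation}
\lb{W}{H}+\tfrac12s\kappa(\partial+\lambda)^2J
=\tfrac12s\lambda\lb{G}{\bar G}
+s(\partial+\tfrac32\lambda)\big(H+\tfrac12\kappa\,\partial J\big).
\end{equation}
The terms in $J$ cancel, leaving
$\lb{W}{H}=s\big((\partial+2\lambda)H+\frac14\kappa k\lambda^3\big)$, as required.

For the BRST charge we introduce $bc$ ghosts for $T,H,J$, and commuting ghosts
$(\beta,\gamma)$ and $(\bar\beta,\bar\gamma)$ for $G$ and $\bar G$. Let $Y_a$ run
over the modes of the total matter currents, with ghosts $c^a$. Let $f_{ab}{}^d$ be
the structure constants of (\ref{a1})--(\ref{a4}), without the central terms. Then
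\begin{equation}
Q=\sum c^aY_a+Q_{\rm gh},\qquad
Q^2=\tfrac12\sum\pm\,c^ac^b\Big([Y_a,Y_b\}-f_{ab}{}^dY_d-z_{ab}\Big),\label{Q}
\end{equation}
where $Q_{\rm gh}$ is the usual cubic term, and $-z_{ab}$ is the central term in
the algebra of the ghost currents~\cite{fgz}. The second formula uses only the
commutation relations of the ghosts. It holds whether or not the $Y_a$ close. As
the ghost modes are independent, $Q^2=0$ if and only if every bracket in the sum
vanishes.

For $\kappa\ne0$ the ghosts contribute $-6$ to the central charge of the
${\cal N}=2$ factor~\cite{n2}, and $-26$ to that of the Virasoro factor. So they
have $k=-2$ and $c=-32$. Their central terms come from double contractions and are
polynomial in $\kappa$, so these values hold at $\kappa=0$ also. Hence $Q^2=0$ if
and only if the total matter currents obey (\ref{a1})--(\ref{a4}) with $k=2$ and
$c=32$.

This dictates the internal theory. We take the vacuum module of an ${\cal N}=2$
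algebra $L',G^\pm,J'$ of central charge $-6$, times the vacuum module of a Virasoro
algebra $L''$ of central charge $26-n/2$. The internal currents are
\begin{equation}
T_{\rm int}=L'+L'',\quad H_{\rm int}=\kappa L',\quad G_{\rm int}=\sqrt\kappa\,G^+,
\quad\bar G_{\rm int}=\sqrt\kappa\,G^-,\quad J_{\rm int}=J',
\end{equation}
and the reflection acts by $G^+\leftrightarrow G^-$, $J'\to-J'$. States are taken
with complex coefficients, so $\kappa$ may have either sign. These currents obey the
algebra with $k=-2$ and $c=20-n/2$. The total matter currents are their sums with
currents built from the free fields, and from now on $T,H,G,\bar G,J$ denote the
latter. We have shown that
\begin{equation}
Q^2=0\quad\Longleftrightarrow\quad T,H,G,\bar G,J\ \mbox{ obey
(\ref{a1})--(\ref{a4}) with }\ k=4,\ \ c=12+\tfrac n2 .\label{crit}
\end{equation}
These are the level and central charge of the free fields in four dimensions.

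The simplest solution of (\ref{crit}) is Minkowski space, with $\Lambda=0$ and
\begin{equation}
T=T_f,\quad J=J_f,\quad G=\psi^\mu P_\mu,\quad
\bar G=\eta^{\mu\nu}\bar\psi_\mu P_\nu,\quad H=\eta^{\mu\nu}P_\mu P_\nu .
\end{equation}
The reflection $\sigma$ exchanges $\psi^\mu$ with $\bar\psi^\mu$. It equals $+1$ on
$n_+$ fermions $\chi_+$ on which $\zeta$ is positive, and $-1$ on the $n_-$
orthogonal fermions $\chi_-$.

Let us find the mass spectrum. We use the Neveu-Schwarz sector in the $(-1,-1)$
picture, with momentum $p\ne0$. The ground state $|p\rangle$ is annihilated by all
positive modes and by the antighost zero modes. It has weight $-1$ and charge zero.
As in the usual GSO projection, it is odd under $\sigma$. The physical states are
the cohomology of $Q$ on the $\sigma$ invariant states annihilated by the three
antighost zero modes and by the total $L_0,H_0,J_0$.

Since $e^{ip\cdot X}$ has weight zero, $L_0=0$ fixes the oscillator level to be one.
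The oscillators must also be neutral, and odd under $\sigma$. This excludes
$X_{-1}$, $P_{-1}$, the ghosts of $T$ and $H$, the antisymmetric part of
$\psi^\mu\bar\psi^\nu$, and the products $\beta\bar\beta$, $\gamma\bar\gamma$,
$\chi_+\chi_+$, $\chi_-\chi_-$. Omitting the mode numbers $-\frac12$ and $-1$, and
writing $b^J,c^J$ for the ghosts of $J$, the complete list is
\begin{equation}
\begin{array}{c|l|c}
\mbox{ghost number}&\ \mbox{oscillators}&\mbox{dimension}\\ \hline
-1&\ \psi^\mu\bar\beta-\bar\psi^\mu\beta,\quad b^J&5\\
0&\ \psi^{(\mu}\bar\psi^{\nu)},\quad J',\quad\beta\gamma-\bar\beta\bar\gamma,\quad
\chi_+\chi_-\ &12+n_+n_-\\
1&\ \psi^\mu\gamma-\bar\psi^\mu\bar\gamma,\quad c^J&5
\end{array}
\end{equation}
On all these states $H_0=-p^2$. Therefore $p^2=0$, and there is neither a tachyon
nor a massive state.

Apply $Q$ to
$\big(a\,b^J+\xi_\mu(\psi^\mu\bar\beta-\bar\psi^\mu\beta)\big)|p\rangle$. The
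coefficient of $J'$ in the result is $a$. If $a=0$, the terms in $G_{-1/2}$ and
$\bar G_{-1/2}$ give a nonzero multiple of $p_{(\mu}\xi_{\nu)}$ as the coefficient
of $\psi^\mu\bar\psi^\nu$. So $Q$ is injective at ghost number $-1$. For symmetric
$h_{\mu\nu}$, the terms in $G_{1/2}$, $\bar G_{1/2}$ and $J_1$ give
\begin{equation}
Q\big(h_{\mu\nu}\psi^\mu\bar\psi^\nu+\varphi J'\big)|p\rangle
=\Big(-ip^\mu h_{\mu\nu}(\psi^\nu\gamma-\bar\psi^\nu\bar\gamma)
+(h^\mu{}_\mu-2\varphi)c^J\Big)|p\rangle .
\end{equation}
So $Q$ is onto at ghost number $1$. The cohomology thus lies at ghost number zero and
has dimension $2+n_+n_-$.

To exhibit it, choose a null vector $q$ with $p\cdot q\ne0$. The states
\begin{equation}
h_{\mu\nu}\,\psi^\mu_{-1/2}\bar\psi^\nu_{-1/2}|p\rangle,\qquad
p^\mu h_{\mu\nu}=q^\mu h_{\mu\nu}=h^\mu{}_\mu=0,\label{graviton}
\end{equation}
and the states $\chi_+\chi_-|p\rangle$ are closed. Suppose that a combination of them
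is exact. An exact state has no $\chi_+\chi_-$ term. The absence of $J'$ forces
$a=0$, so that $h_{\mu\nu}\propto p_{(\mu}\xi_{\nu)}$, and then $q^\mu h_{\mu\nu}=0$
forces $\xi=0$. These states are therefore a basis of the cohomology. With the
conjugation $(\psi^\mu_r)^\dagger=\bar\psi^\mu_{-r}$ and
$(\chi_{\pm,r})^\dagger=\pm\chi_{\pm,-r}$, they all have positive norm. The two
states (\ref{graviton}) have helicity $\pm2$ and form the graviton. The others are
$n_+n_-$ scalars.

We turn to general backgrounds and general $\Lambda$. No metric or connection is
assumed. By a background on a coordinate ball we mean currents
\begin{gather}
T=T_f+\partial^2u,\qquad J=J_f+\partial w,\nonumber\\
G=e^\mu{}_\nu\psi^\nu P_\mu+C^\alpha{}_{\beta\gamma}\psi^\beta\psi^\gamma\bar\psi_\alpha
+\psi^\mu j(\Omega_\mu)+U_{\mu\nu}\psi^\mu\partial X^\nu+V_\mu\partial\psi^\mu,
\qquad\bar G=\sigma G,\label{bg}
\end{gather}
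and an arbitrary free field expression $H$ of weight two. The coefficients are
arbitrary functions of $X$, with $e$ invertible and $\Omega_\mu$ acting on the
$\chi^i$. This $G$ is the most general field of weight $\frac32$ and charge one, and
$u,w$ allow for dilaton couplings. The $O(2)$ reflection $\sigma$ is any involutive
automorphism of the free fields which fixes the functions and $T$, and reverses $J$.

Suppose that $Q^2=0$. We bring (\ref{bg}) to a normal form, transforming $\sigma$
along with the currents. By (\ref{coord}), the coordinate change
$X^1\to\int e^{-2u}dX^1$ removes $u$. Next, a rotation (\ref{rot}) which acts on
$\psi$ by $e^{-1}$, and dually on $\bar\psi$, makes $e=1$. It fixes $T_f$, and by
(\ref{rotj}) it changes $J$ only by a shift of $w$.

Now use $\lb{G}{G}=0$. The only term of this bracket containing $P$ is
$2C^\alpha{}_{\beta\gamma}\psi^\beta\psi^\gamma P_\alpha$, so $C=0$. The terms
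containing $\chi$ are then
$\psi^\mu\psi^\nu j(\Omega_{\nu,\mu}-\Omega_{\mu,\nu}+[\Omega_\mu,\Omega_\nu])$, so
$\Omega$ is flat. A rotation of the $\chi^i$ with $O_{,\mu}=O\Omega_\mu$ removes it
and leaves $T,J$ unchanged. At this stage the triple pole of $T(z)G(0)$ is
$V_\mu\psi^\mu$, and the double pole of $J(z)G(0)$ is $w_{,\mu}\psi^\mu$. Both must
vanish, so $V=0$ and $J=J_f$. What remains is
\begin{equation}
\lb{G}{G}=(U_{\mu\nu}+U_{\nu\mu})\,\partial\psi^\nu\psi^\mu
+(U_{\mu\nu,\alpha}-U_{\alpha\nu,\mu}-U_{\mu\alpha,\nu})\,
\psi^\alpha\psi^\mu\partial X^\nu .
\end{equation}
Hence $U$ is a closed two form, and (\ref{rot}) with $O=1$, $B=-U$ removes it. We
are left with
\begin{equation}
T=T_f,\qquad J=J_f,\qquad G=\psi^\mu P_\mu .\label{normal}
\end{equation}

All the information is now in the involution, which is $\sigma_S$ for some reflection
$S$. By (\ref{rotj}), $\sigma J=-J$ requires $SIS=-I$. So $S$ exchanges the spaces of
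$\psi$ and $\bar\psi$, and preserves that of $\chi$:
\begin{equation}
\sigma\psi^\mu=g^{\mu\nu}\bar\psi_\nu,\qquad\sigma\bar\psi_\mu=g_{\mu\nu}\psi^\nu,
\qquad S|_\chi=M(X),\qquad M^2=1 .\label{metric}
\end{equation}
Because $S$ is orthogonal and $S^2=1$, the matrix $g_{\mu\nu}$ is symmetric and
$g^{\mu\nu}$ is its inverse. This is how the metric appears. The signatures of $g$
and of $\langle v,Mv\rangle$ are constant on the ball. We choose them to be Lorentzian
and positive, as in flat space. Then $M$ takes values in
$O(n_+,n_-)/\big(O(n_+)\times O(n_-)\big)$ and describes $n_+n_-$ scalars. Put
\begin{equation}
(\omega_\mu)^\alpha{}_\gamma=g^{\alpha\beta}g_{\beta\gamma,\mu},\qquad
a_\mu=MM_{,\mu},\qquad\tau_{\mu\nu}=-\tfrac18\tr(M_{,\mu}M_{,\nu}).
\end{equation}
The tensor $\tau_{\mu\nu}$ is positive semidefinite. Indeed, at a point where
$M=\zeta={\rm diag}(1,-1)$, the matrix $dM$ has only the off diagonal blocks $m$ and
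$-m^T$, so $-\tr(dM^2)=2\tr(mm^T)$. Equations (\ref{rot}) and (\ref{rotj}) become
\begin{gather}
\sigma P_\mu=P_\mu+(\omega_\mu)^\alpha{}_\gamma\bar\psi_\alpha\psi^\gamma+j(a_\mu)
-\big(\tfrac12\tr\omega_\mu\omega_\nu+2\tau_{\mu\nu}\big)\partial X^\nu,\label{sP}\\
\sigma J=-J-\partial\log|\det g|.
\end{gather}
So $\det g$ is constant in our coordinates. The volume element defined by $T$ is
that of the metric, up to a constant, and no dilaton is left. In particular
$\tr\omega_\mu=0$ and $\Gamma^\alpha_{\alpha\mu}=0$, where $\Gamma$ is the Christoffel
symbol of $g$.

Conversely, take any $g$ with constant determinant and any $M$, and define the currents
by (\ref{normal}), (\ref{metric}) and $\bar G=\sigma G$. The relations (\ref{a1}) and
(\ref{a2}) for $T,J,G$ are elementary free field identities. Those involving $\bar G$
are their images under $\sigma$. Since (\ref{a4}) follows from the rest, only
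(\ref{a3}) remains to be examined. Its simple pole defines $H$. Thus $Q^2=0$ is
equivalent to a condition on the higher poles of $G(z)\bar G(0)$.

To compute these we need $\bar G$, which is the regular term of
$\sigma P_\mu(z)\,\sigma\psi^\mu(0)$. The contractions of $P_\mu$ with $g^{\mu\nu}$ and
of $\psi$ with $\bar\psi$ have opposite poles. The second leaves the finite part
$g^{\mu\nu}\partial\big((\omega_\mu)^\alpha{}_\nu\bar\psi_\alpha\big)$. The part of
$(\omega_\mu)^\alpha{}_\nu$ symmetric in $\mu,\nu$ is
$\Gamma^\alpha_{\mu\nu}+\frac12g^{\alpha\beta}g_{\mu\nu,\beta}$. As
$g^{\mu\nu}g_{\mu\nu,\beta}=0$, this finite part equals
\begin{equation}
g^{\mu\nu}\partial\big(\Gamma^\alpha_{\mu\nu}\bar\psi_\alpha\big)
+\tfrac12g^{\alpha\beta}\bar\psi_\alpha\tr(\omega_\beta\omega_\rho)\,\partial X^\rho .
\end{equation}
The last term cancels the corresponding one from (\ref{sP}). In the cubic term, the
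antisymmetry of $\bar\psi\bar\psi$ lets us replace $\omega$ by $\Gamma$. Therefore
\begin{gather}
\bar G=g^{\mu\nu}\bar\psi_\nu\big(P_\mu+j(a_\mu)\big)
+\bar C^{\nu\alpha}{}_\gamma\bar\psi_\nu\bar\psi_\alpha\psi^\gamma
+\bar U^\alpha{}_\rho\bar\psi_\alpha\partial X^\rho+\bar V^\alpha\partial\bar\psi_\alpha,
\label{Gbar}\\
2\bar C^{\nu\alpha}{}_\gamma=g^{\mu\nu}\Gamma^\alpha_{\mu\gamma}
-g^{\mu\alpha}\Gamma^\nu_{\mu\gamma},\qquad
\bar U^\alpha{}_\rho=g^{\mu\nu}\Gamma^\alpha_{\mu\nu,\rho}-2\tau^\alpha{}_\rho,\qquad
\bar V^\alpha=g^{\mu\nu}\Gamma^\alpha_{\mu\nu}.\nonumber
\end{gather}
For constant $M$ this is the supercurrent of~\cite{acs} without two form or dilaton, up
to the sign convention for $P$.

Since $G=\psi^\alpha P_\alpha$ is bilinear, there are at most two contractions, and the
calculation is exact. A double pole arises from a single contraction with $\partial X$
or $\partial\bar\psi$, or from a double contraction with undifferentiated fields. A
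triple pole arises from a double contraction in which one field is differentiated. Their
coefficients are
\begin{align}
C_1={}&\big(\bar V^\alpha+g^{\alpha\beta}{}_{,\beta}\big)P_\alpha
+\big(\bar U^\beta{}_\gamma-2\bar C^{\alpha\beta}{}_{\gamma,\alpha}\big)
\psi^\gamma\bar\psi_\beta+\bar U^\beta{}_{\gamma,\beta}\,\partial X^\gamma
+j\big((g^{\mu\nu}a_\mu)_{,\nu}\big),\\
C_2={}&\bar V^\alpha{}_{,\alpha}+\bar U^\alpha{}_\alpha .
\end{align}
We insert
$g^{\alpha\beta}{}_{,\gamma}=-\Gamma^\alpha_{\gamma\rho}g^{\rho\beta}
-\Gamma^\beta_{\gamma\rho}g^{\alpha\rho}$ and $\Gamma^\alpha_{\alpha\mu}=0$. The
coefficient of $P_\alpha$ vanishes, and
\begin{align}
\bar U^\beta{}_\gamma-2\bar C^{\alpha\beta}{}_{\gamma,\alpha}={}&
g^{\mu\nu}\big(\Gamma^\beta_{\mu\nu,\gamma}-\Gamma^\beta_{\mu\gamma,\nu}
+\Gamma^\beta_{\gamma\rho}\Gamma^\rho_{\mu\nu}
-\Gamma^\beta_{\nu\rho}\Gamma^\rho_{\mu\gamma}\big)\nonumber\\
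&+g^{\beta\mu}\big(\Gamma^\alpha_{\mu\gamma,\alpha}
-\Gamma^\alpha_{\mu\rho}\Gamma^\rho_{\alpha\gamma}\big)-2\tau^\beta{}_\gamma .
\label{ric}
\end{align}
The first bracket is the Riemann tensor $R^\beta{}_{\mu\gamma\nu}$, and the second is
$R_{\mu\gamma}$ in our coordinates. So (\ref{ric}) equals $2E^\beta{}_\gamma$, where
$E_{\mu\nu}=R_{\mu\nu}-\tau_{\mu\nu}$. As $\bar C^{\alpha\beta}{}_\gamma$ is
antisymmetric, it follows that
$\bar U^\beta{}_{\gamma,\beta}=2E^\beta{}_{\gamma,\beta}$. Also
\begin{equation}
C_2=2g^{\mu\nu}\big(\Gamma^\alpha_{\mu\nu,\alpha}
-\Gamma^\alpha_{\mu\rho}\Gamma^\rho_{\alpha\nu}\big)-2\tau^\mu{}_\mu=2E^\mu{}_\mu ,
\end{equation}
and $(g^{\mu\nu}a_\mu)_{,\nu}=\nabla^\mu a_\mu$. In all,
\begin{equation}
\lb{G}{\bar G}=C_0+\lambda\Big(2E^\beta{}_\gamma\psi^\gamma\bar\psi_\beta
+2E^\beta{}_{\gamma,\beta}\,\partial X^\gamma+j(\nabla^\mu a_\mu)\Big)
+\lambda^2E^\mu{}_\mu .\label{GG}
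\end{equation}
For constant $M$ the curvature terms agree with those found in~\cite{acs}, where they
were required to vanish.

Here (\ref{a3}) requires instead that the coefficient of $\lambda$ be
$2\Lambda\psi^\gamma\bar\psi_\gamma$, and that the coefficient of $\lambda^2$ be
$4\Lambda$. The fields $\psi\bar\psi$, $\partial X$ and $\chi\chi$ are independent. The
first requirement therefore gives $E^\beta{}_\gamma=\Lambda\delta^\beta_\gamma$ and
$\nabla^\mu a_\mu=0$. Conversely, when these hold, the $\partial X$ term vanishes and
$E^\mu{}_\mu=4\Lambda$. Then (\ref{a3}) is satisfied with $H=C_0-\Lambda\partial J$.
Writing $\theta_{\mu\nu}=\tau_{\mu\nu}-\frac12g_{\mu\nu}\tau^\rho{}_\rho$ for the energy
momentum tensor of the scalars, we reach the result.

\emph{A background (\ref{bg}) has $Q^2=0$ if and only if it is locally equivalent, by a
change of coordinates and rotations (\ref{rot}), to the one given by (\ref{normal}),
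(\ref{metric}) and $H=C_0-\Lambda\partial J$, with $\det g$ constant and}
\begin{equation}
R_{\mu\nu}-\tfrac12g_{\mu\nu}R+\Lambda g_{\mu\nu}=\theta_{\mu\nu},\qquad
\nabla^\mu\big(MM_{,\mu}\big)=0 .\label{einstein}
\end{equation}
These are the field equations of the action
$\int d^4x\sqrt{-g}\,\big(R-2\Lambda+\frac18g^{\mu\nu}\tr M_{,\mu}M_{,\nu}\big)$. The
scalars are minimally coupled and have positive kinetic energy. Their kinetic term has the
form familiar from toroidal reduction~\cite{mas}, although no dimension has been
compactified. For $n=0$ the condition is simply $R_{\mu\nu}=\Lambda g_{\mu\nu}$.

Every solution of (\ref{einstein}) defines the currents on the whole of its space time.
To see this, cover the manifold by charts in which $|\det g|=1$. The transition functions
have $\Delta=1$, so by (\ref{coord}) the currents $T,J,G$ agree on overlaps. The
involutions of two charts act in the same way on functions and fermions, because $g$ is a
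tensor and $M$ is a scalar. By the uniqueness shown above they coincide. Hence $\bar G$, $H$
and $Q$ are globally defined. For example, the Kerr-de Sitter and Kerr-anti de Sitter
metrics are exact backgrounds.

The derivation of (\ref{GG}) did not use the number of dimensions. It therefore also gives
a statement about the chiral de Rham complex of any pseudo-Riemannian manifold of dimension
$D$. The fields $G$, $\sigma G$ and $J$ are the supercurrents and the $U(1)$ current of an
${\cal N}=2$ superconformal algebra if and only if the metric is Einstein with
$\Lambda\ne0$. The central charge is then $3D$.

Thus the gauging of the $O(2)$ symmetry yields a four dimensional string in which the
graviton is a physical state, and in which the full Einstein equation, with its nonlinear
and cosmological terms, is the condition for the absence of local anomalies. The use of a
gauged R-symmetry to isolate the graviton is taken from world line models~\cite{bms}, and
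the curved supercurrents are those of~\cite{acs}, extended to include the scalars. To our
knowledge, the closure of these currents on Einstein spaces with $\Lambda\ne0$, the critical
model built on it, and the classification of its backgrounds are new. The classification
treats backgrounds which do not mix the free fields with the internal theory, and the
spectrum has been computed about flat space only. Ramond and other twisted sectors, modular
invariance and loop amplitudes have not been examined, and we make no claim of ultraviolet
finiteness.

\begin{thebibliography}{99}
\bibitem{deo} B. B. Deo and L. Maharana, hep-th/0212004.
\bibitem{we} S. Weinberg, Phys. Rev. {\bf 138}, B988 (1965); see also S. N. Gupta,
Phys. Rev. {\bf 96}, 1683 (1954).
\bibitem{cf} C. G. Callan, D. Friedan, E. J. Martinec and M. J. Perry, Nucl. Phys.
{\bf B262}, 593 (1985).
\bibitem{acs} T. Adamo, E. Casali and D. Skinner, JHEP {\bf 02}, 116 (2015),
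arXiv:1409.5656.
\bibitem{ms} L. Mason and D. Skinner, JHEP {\bf 07}, 048 (2014), arXiv:1311.2564.
\bibitem{rs} K. Roehrig and D. Skinner, arXiv:2007.07234.
\bibitem{ekm} L. Eberhardt, S. Komatsu and S. Mizera, arXiv:2007.06574.
\bibitem{sk} D. Skinner, arXiv:1301.0868; T. Adamo, arXiv:1508.02554.
\bibitem{bms} R. Bonezzi, A. Meyer and I. Sachs, arXiv:1807.07989.
\bibitem{kac} V. Kac, {\it Vertex Algebras for Beginners}, 2nd ed. (AMS, 1998).
\bibitem{msv} F. Malikov, V. Schechtman and A. Vaintrob, Commun. Math. Phys. {\bf 204},
439 (1999), math/9803041.
\bibitem{bhs} D. Ben-Zvi, R. Heluani and M. Szczesny, math/0601532.
\bibitem{gms} V. Gorbounov, F. Malikov and V. Schechtman, {\it Gerbes of chiral
differential operators III}, math/0005201; N. Nekrasov, hep-th/0511008.
\bibitem{ov} H. Ooguri and C. Vafa, Nucl. Phys. {\bf B367}, 83 (1991).
\bibitem{ge} E. Getzler, hep-th/9307041; J. M. Figueroa-O'Farrill, Phys. Lett.
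{\bf B316}, 496 (1993).
\bibitem{fgz} I. B. Frenkel, H. Garland and G. J. Zuckerman, Proc. Natl. Acad. Sci. USA
{\bf 83}, 8442 (1986).
\bibitem{n2} E. S. Fradkin and A. A. Tseytlin, Phys. Lett. {\bf B106}, 63 (1981);
S. D. Mathur and S. Mukhi, Phys. Rev. {\bf D36}, 465 (1987).
\bibitem{mas} J. Maharana and J. H. Schwarz, Nucl. Phys. {\bf B390}, 3 (1993).
\end{thebibliography}
\end{document}
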